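\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\tV}{\widetilde V}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\df}{\operatorname{def}}

\title[Covering quartics and canonical curves]{Covering quartics and canonical curves over finite fields with bounded error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $\mathbb F_q$-points of an irreducible plane quartic $C$ in characteristic at least five can be covered by $|C(\mathbb F_q)|/4+O(1)$ lines, where the implied constant is absolute. More generally, on a nondegenerate reflexive curve of degree $d\leq 2r$ in $\mathbb P^r$, all but $O_r(1)$ of the $\mathbb F_q$-points can be partitioned into hyperplane sections. This includes the canonical curves of every genus. The error term cannot be removed. The proof combines a monodromy calculation for long chains of hyperplane sections with an entropy argument that inserts prescribed edges into a nearly perfect matching.
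\end{abstract}

\maketitle

\section{Introduction}

Let $r\geq2$, and let $C\subset\bP^r$ be a geometrically irreducible curve of degree $d$ over $\Fq$ that is \emph{nondegenerate}, meaning that it lies in no hyperplane. For $r=2$, the following question was raised by Asgarli, Dassarma, Ghioca, MacLean and Stokdyk~\cite{ADGMS}.

\begin{question}\label{q:main}
How many $\Fq$-hyperplanes are needed to cover $C(\Fq)$?
\end{question}

Denote the answer by $\cov(C)$, and call a hyperplane section \emph{split} if it consists of $d$ distinct $\Fq$-points. By B\'ezout's theorem,
\begin{equation}\label{eq:lower}
\cov(C)\geq |C(\Fq)|/d,
\end{equation}
with equality exactly when $C(\Fq)$ is a disjoint union of split sections.

The curve $C$ is \emph{reflexive} if and only if $q$ is odd and the tangent line at a general point has order of contact two. For a nonreflexive curve this order is a power of the characteristic; see~\cite{HK85} and~\cite[Section~2]{Ent21}. It is proved in~\cite{ADGMS} that, for reflexive plane curves of fixed degree, the two sides of~\eqref{eq:lower} differ by $o(q)$.

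We prove that the difference is bounded when $d\leq2r$.

\begin{theorem}\label{thm:main}
For every $r\geq2$ there is a constant $M_r$ with the following property. Let $C\subset\bP^r$ be a geometrically irreducible, nondegenerate, reflexive curve of degree $d\leq2r$ over $\Fq$. Then there are pairwise disjoint split sections whose union omits at most $M_r$ points of $C(\Fq)$. In particular,
\[
\frac{|C(\Fq)|}{d}\leq\cov(C)\leq\frac{|C(\Fq)|}{d}+M_r.
\]
\end{theorem}

The curve may be singular. The main case is $d=2r$, which contains the first two parts of the next corollary.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item If $\operatorname{char}(\Fq)\geq5$, then every $\Fq$-irreducible plane quartic $C$ satisfies
\[
\cov(C)=|C(\Fq)|/4+O(1).
\]
\item If $\operatorname{char}(\Fq)\geq5$ and $C$ is a smooth, geometrically nonhyperelliptic curve of genus $g\geq3$, then all but $O_g(1)$ points of $C(\Fq)$ can be partitioned into canonical divisors.
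\item If $q$ is odd, $C$ is a geometrically irreducible plane curve of degree $e\geq2$, and $m\geq\max(2,e-3)$, then the least number of curves of degree $m$ that cover $C(\Fq)$ and do not contain $C$ is $|C(\Fq)|/(me)+O_m(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), a quartic that is not geometrically irreducible has at most four $\Fq$-points. Otherwise its general order of contact is at most four, so it is reflexive.

In (2), the canonical model has degree $2g-2$ in $\bP^{g-1}$. If its tangent line at $P$ has order of contact $j$, then $jP$ is special and $h^0(jP)=j-1$. Clifford's theorem gives $j\leq4$, so the model is reflexive.

In (3), put $g=\binom{e-1}2$. The $m$th Veronese image of $C$ has degree $me$ and spans a space of dimension $r$, where $r=g-1$ if $m=e-3$ and $r=me-g$ if $m\geq e-2$. In both cases $me\leq2r$. At each smooth point of $C$ some form of degree $m$ vanishes to order exactly two, so the image is reflexive.
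\end{proof}

\begin{remark}
Reflexivity cannot be dropped from Theorem~\ref{thm:main}: by~\cite[Proposition~4.1]{ADGMS}, the quartic $yz^3=x^4$ needs $q/2+1$ lines when $q$ is an odd power of two. Section~\ref{sec:obstruction} shows that an error term is needed even for smooth quartics. We do not know whether the hypothesis $d\leq2r$ is needed. In particular, we do not obtain a bounded error for lines on plane curves of degree five or more.
\end{remark}

The proof starts from a family of disjoint split sections that covers most points, and enlarges it one section at a time. There are two ingredients. The first is to write a set of uncovered points, up to a small error, as a signed sum of $O(\log q)$ split sections. A split section through $r$ given points trades them for $d-r$ points of the opposite sign. When $d=2r$ this gains nothing, so we must make two points of opposite sign collide. To do so, we let one point trade repeatedly with $K$ groups of other points. There are about $K^\ell$ ways to make $\ell$ trades, whereas the varieties that describe them have degree $O_K(c^\ell)$ with $c$ independent of $K$. We prove that these varieties are irreducible. It follows that, for a large constant $K$, the moving point can reach $q^{0.9}$ positions, and one more trade then produces collisions. The second ingredient deals with the sections that occur with a minus sign. An entropy argument shows that the family can be rearranged so as to contain them, without changing its union.

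Split lines on plane curves were counted by Oyono and Ritzenthaler~\cite{OR10} and Diem~\cite{Die12}, and split hyperplane sections by Entin~\cite{Ent21}. The idea of treating them as the edges of a nearly regular hypergraph comes from~\cite{ADGMS}. The general theorems on matchings in such hypergraphs~\cite{AKS97,KKMO23,GK25} leave a power of $q$ uncovered, and for quartics the exponent is only slightly below $2/3$. Bounded errors are known for Steiner triple systems~\cite{Mon23} and for zero-sum partitions of groups~\cite{Tan81,MP25}. As noted in~\cite{ADGMS}, results of the latter kind apply to elliptic curves through the group law, which is not available in higher degree.

Several of our tools have precedents. The graph in Section~\ref{sec:cancel} is a variant of the Kikuchi graph~\cite{WEM19}. Long chains of four-term relations were used by Kothari and Manohar~\cite{KM24} to study locally correctable codes, and degree bounds for words of logarithmic length appear in~\cite{BGGT15}. The configuration in Lemma~\ref{lem:four} is familiar from work on expanding polynomials~\cite{Tao15}. The entropy calculation in Section~\ref{sec:forcing} is a stability version of Luria's upper bound for the number of perfect matchings~\cite{Lur17}. Carrying a lower bound for this number through an induction follows Johansson, Kahn and Vu~\cite{JKV08}.

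\section{Monodromy of chains of hyperplane sections}\label{sec:monodromy}

Until the end of Section~\ref{sec:proof}, the curve $C$ is as in Theorem~\ref{thm:main}. By enlarging $M_r$, we may assume that $q$ is large. Implied constants depend only on $r$ and on any subscripts. We put $\Bbbk=\overline{\Fq}$ and write $C^j$ for the $j$th power of the \emph{smooth locus} of $C$.

The curve is cut out by equations of degree at most $d$. Varieties built from boundedly many copies of it therefore have bounded complexity in the sense of~\cite[Section~4]{Ent21}, and we use two standard facts about them. First, a geometrically irreducible $\Fq$-variety of dimension $e$ has $q^e(1+O(q^{-1/2}))$ rational points~\cite{LW54}. Second, the dimension and the geometric irreducibility of a generic fiber pass to all fibers outside a proper closed subset of bounded complexity. This follows from constructibility in the universal family, as in~\cite[Lemma~2.4]{ADGMS}.

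Let $W\subset C^d$ be the variety of tuples $(P_1,\dots,P_d)$ that lie on a hyperplane and in which any $r$ points are linearly independent. The geometric monodromy group of the hyperplane sections of a reflexive curve is $S_d$; see~\cite{BH86} or~\cite[Theorem~2]{Ent21}. Since $r$ general points of $C$ span a general hyperplane, it follows that $W$ is nonempty and geometrically irreducible. Its projection to any $r$ coordinates is \'etale, and is an $S_{d-r}$-torsor over a dense open subset of $C^r$.

Fix a rational function $t$ on $C$ with $dt\neq0$, and abbreviate $d(t(P))$ to $dP$. Any $r$ of the forms $dP_i$ are a basis of the rational $1$-forms on $W$. Hence, if $d>r$, we have
\[
dP_{r+1}=\lambda_1\,dP_1+\dots+\lambda_r\,dP_r
\]
with all $\lambda_i\in\Bbbk(W)$ nonzero. Put $\rho=\lambda_2/\lambda_1$. Call a prime divisor of $C^r$ \emph{mixed} if it dominates $C^{r-1}$ both when $P_1$ is forgotten and when $P_2$ is forgotten.

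\begin{lemma}\label{lem:tangent}
Suppose that $d\geq r+2$, and project $W$ to its first $r$ coordinates.
\begin{enumerate}
\item There is a mixed divisor $B$ whose inertia group in $S_{d-r}$ contains a transposition.
\item There is a valuation of $\Bbbk(W)$ over a mixed divisor at which $\rho$ is not a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
Work over an algebraic closure $F$ of $\Bbbk(P_3,\dots,P_r)$, and project $C$ to a plane curve $C'$ from the span of the generic points $P_3,\dots,P_r$. If $r=2$, then $C'=C$. A general hyperplane through these points meets $C$ transversely, and its other $d-r+2$ points have distinct images. Thus $C\dashrightarrow C'$ is birational and $\deg C'=d-r+2\geq4$. Since $C$ is nondegenerate, the center of projection misses the osculating plane at a general $\Bbbk$-point of $C$. The general order of contact of $C'$ is therefore two, so $C'$ is reflexive.

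Let $L$ be the geometric generic tangent line of $C'$. By reflexivity, no point lies on all tangent lines, so no point of $L\cap C'$ is defined over $F$. Moreover, $L$ has contact of order two at one point and is transverse at $d-r\geq2$ others~\cite[Proposition~2.1]{Ent21}. Taking any two of these points as $(P_1,P_2)$ gives the generic point of a mixed divisor.

For (1), take two transverse points. The map sending $(P_1,P_2)$ to the line through them is \'etale there. The cover of the dual plane given by the points of intersection with $C'$ is simply ramified along the dual curve. So inertia exchanges the two sheets that meet at the point of tangency and fixes the others.

For (2), let $P_2$ be the point of tangency, and let $P_1$ and $P_{r+1}$ be transverse points. The surface of collinear triples is \'etale over $(P_1,P_2)$ at this triple. A first-order motion of $P_2$ does not move the line, so $\lambda_2$ vanishes there. A first-order motion of $P_1$ rotates the line about $P_2$ and hence moves $P_{r+1}$, so $\lambda_1$ does not vanish. Extending the resulting valuation of $\Bbbk(P_1,\dots,P_{r+1})$ to $\Bbbk(W)$ proves (2).
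\end{proof}

For $V\subset C(\Fq)$, let $H=(V,E)$ be the $d$-uniform hypergraph whose edges are the underlying sets of the tuples in $W(\Fq)\cap V^d$. Its edges are split sections, and any $r$ vertices lie in at most one edge. A \emph{random neighbor} of a vertex $u$ is obtained by choosing a uniform edge through $u$ and then a uniform vertex of that edge other than $u$. Distances between measures are taken in the $\ell^1$ norm unless stated otherwise. For $r=2$, the first part of the next result is~\cite[Proposition~2.5]{ADGMS}.

\begin{proposition}\label{prop:regular}
We can choose $V$, omitting $O(1)$ points of $C(\Fq)$, so that the following statements hold with $n=|V|=q+O(\sqrt q)$ and $D=n^{r-1}/(d-1)!$.
\begin{enumerate}
\item Every vertex has degree $(1+O(n^{-1/2}))D$, and every pair of vertices lies in $O(D/n)$ edges.
\item If the law of a random vertex is at most $O(1)$ times the uniform law, then the law of its random neighbor is within $O(n^{-1/4})$ of uniform.
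\end{enumerate}
\end{proposition}

\begin{proof}
Write $Y=(P_2,\dots,P_r)$, and form $W\times_CW$ using the coordinate $P_1$. We claim that
\[
P_1\colon W\to C\qquad\text{and}\qquad (Y,Y')\colon W\times_CW\to C^{2r-2}
\]
have geometrically irreducible generic fibers. This is clear if $d\leq r+1$, since $W$ is then open in $C^r$. Let $d\geq r+2$. For the first map, the geometric monodromy group of the generic fiber over $C^{r-1}$ is normal in $S_{d-r}$. It contains a transposition because $B$ dominates the first factor, so it is all of $S_{d-r}$. For the second map, the generic fiber is a cover of $C$ whose monodromy group lies in $S_{d-r}^2$ and surjects onto both factors. The divisor $\{(P_1,Y)\in B\}$ dominates both the $(Y,Y')$-space and the $(P_1,Y')$-space. So the geometric monodromy group contains $(\tau,1)$ for a transposition $\tau$, and likewise some $(1,\tau')$. Being normal, it is all of $S_{d-r}^2$. This proves the claim.

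By the claim, all but $O(1)$ points of $C(\Fq)$ occur as $P_1$ in $q^{r-1}(1+O(q^{-1/2}))$ tuples of $W(\Fq)$. Let $V$ be the set of these points. Any two points lie in $O(q^{r-2})$ tuples, so (1) follows.

The claim also shows that all but $O(q^{2r-3})$ rational pairs $(Y,Y')$ have $q+O(\sqrt q)$ rational preimages, out of a total of $q^{2r-1}(1+O(q^{-1/2}))$. Hence two independent random neighbors of a uniform vertex form a pair within $O(n^{-1/2})$ of uniform. Let $\Pi$ be the operator that averages a function over random neighbors. For a function $f=O(1)$ of mean one on $V$, we obtain $\bE_v(\Pi f(v)-1)^2=O(n^{-1/2})$. By (1), a random neighbor of a vertex with density $f$ has density $(1+O(n^{-1/2}))\Pi f$. This proves (2).
\end{proof}

We fix this hypergraph $H$. For the rest of the section, assume that $d=2r$.

Let $K\geq2$ and $J=1+K(r-1)$. A \emph{state} is a point of $C^J=C^1\times(C^{r-1})^K$. We call its first coordinate the \emph{carrier} and the $K$ remaining groups the \emph{blocks}. Let $I_i$ be the set of $r$ coordinates formed by the carrier and block $i$. Two states are joined by a \emph{step of type $i$} if they agree outside $I_i$ and their $2r$ coordinates in $I_i$ together form a point of $W$.

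A word $w=i_1\cdots i_\ell$ in $\{1,\dots,K\}$ is \emph{reduced} if consecutive letters differ. Let $X_w$ be the variety of chains $(x_0,\dots,x_\ell)$ of states with steps of types $i_1,\dots,i_\ell$. Each map $x_j\colon X_w\to C^J$ is \'etale.

\begin{lemma}\label{lem:irreducible}
If $w$ is reduced, then $X_w$ is geometrically irreducible.
\end{lemma}

\begin{proof}
We work over $\Bbbk$ and use induction on $\ell$, the cases $\ell\leq1$ being clear. Put $w'=i_2\cdots i_{\ell-1}$. Forgetting $x_0$ and $x_\ell$ makes $X_w$ an $S_r\times S_r$-torsor over a dense open subset of the irreducible variety $X_{w'}$. By induction, its monodromy group surjects onto both factors. It suffices to find in this group an element $(1,\tau)$ with $\tau$ a transposition, since the conjugates of such an element generate $1\times S_r$.

Consider a state $x$, over an algebraically closed extension of $\Bbbk$, whose coordinates have transcendence degree $J-1$. They contain a unique minimal algebraically dependent subset, which we call the \emph{support} of $x$. Suppose that the support is not contained in $I_i$. Then the coordinates in $I_i$ are generic, so there is a step of type $i$ from $x$ to some $x'$. The old and new coordinates in $I_i$ generate fields with the same algebraic closure. Hence $x'$ also has transcendence degree $J-1$, and the two supports agree outside $I_i$. Each support meets $I_i$ exactly when the coordinates outside $I_i$ are independent. If this happens, we order the new points so that the support of $x'$ meets block $i$.

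Now let $x_{\ell-1}$ be generic subject to its coordinates in $I_{i_\ell}$ lying on the divisor $B$ of Lemma~\ref{lem:tangent}. Its support contains the carrier and meets block $i_\ell$. Since $i_{\ell-1}\neq i_\ell$, we can take a step of type $i_{\ell-1}$ as above, after which the support meets two different blocks. Such a support lies in no $I_i$, and each further step preserves this property. We can therefore continue back to $x_0$.

The chain $(x_1,\dots,x_{\ell-1})$ defines a point of codimension one on $X_{w'}$. The first $S_r$-torsor is unramified there, because $x_0$ exists. The inertia group of the second contains a transposition, because the map $x_{\ell-1}$ is \'etale. This gives $(1,\tau)$.
\end{proof}

The \emph{entries} of a chain are the $J$ coordinates of $x_0$ and the $r$ new points of each step. The varieties $X_w$ do not have bounded complexity, so we need an explicit estimate for them.

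\begin{lemma}\label{lem:bezout}
There is a constant $c_1\geq1$, depending only on $r$, such that for every reduced word $w$ of length $\ell$ and any two different entries $\xi,\xi'$,
\begin{align}
|\{p\in X_w(\Fq):\xi(p)=\xi'(p)\}|&\leq c_1^{K+\ell}q^{J-1},\label{eq:diagonal}\\
|\{p\in X_w(\Fq):(\xi(p),\xi'(p))\in\mathcal F\}|&\leq c_1^{K+\ell}q^{J-1}|\mathcal F|^{1/2}\qquad\text{for all }\mathcal F\subset V^2.\label{eq:pairs}
\end{align}
\end{lemma}

\begin{proof}
We first show that $(\xi,\xi')\colon X_w\to C^2$ is dominant. This is clear if both entries belong to one state. Otherwise, say that $\xi'$ appears at step $j$ and $\xi$ earlier. The group $S_r$ acts on the irreducible variety $X_{i_1\cdots i_j}$, fixing $\xi$ and permuting the new points of step $j$. If $\xi'$ were algebraic over $\Bbbk(\xi)$, then all these points would be. This is impossible, as they are $r\geq2$ independent points.

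It follows that $\{\xi=\xi'\}$ has dimension at most $J-1$. It also follows that only finitely many fibers of $(\xi,\xi')$ have dimension $J-1$, while the others have dimension at most $J-2$. So $X_w\times_{C^2}X_w$ has dimension at most $2J-2$.

Both loci are open in closed subsets of a product of $O(K+\ell)$ copies of $\bP^r$, defined by equations of degree $O(1)$. For a subset of $\mathbb A^M$ defined by equations of degree at most $\Delta$, the degrees of the irreducible components sum to at most $\Delta^M$~\cite{Hei83}. A component of dimension $e$ and degree $\Delta'$ has at most $\Delta'q^e$ points over $\Fq$~\cite[Lemma~2.1]{CM06}. Summing over the standard affine charts, we find that the two loci have at most $c_1^{K+\ell}q^{J-1}$ and $c_1^{K+\ell}q^{2J-2}$ rational points. The first bound is~\eqref{eq:diagonal}, and the second gives~\eqref{eq:pairs} by the Cauchy--Schwarz inequality.
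\end{proof}

Finally, let $\mathcal O\subset W^4$ be the variety of quadruples of the form
\[
(b_1,Y,a_1,\dots),\quad(b_2,Y,a_2,\dots),\quad(b_1,Y',a_1',\dots),\quad(b_2,Y',a_2',\dots),
\]
where $Y,Y'\in C^{r-1}$. It is \'etale over $C^{2r}$ by means of $(b_1,b_2,Y,Y')$.

\begin{lemma}\label{lem:four}
After $O(q^{2r-1})$ points are removed from $\mathcal O(\Fq)$, each value of $(a_1,a_2,a_1',a_2')$ is taken $O(q^{2r-4})$ times.
\end{lemma}

\begin{proof}
Write $Y=(y,z)$ and $Y'=(y',z')$ with $z,z'\in C^{r-2}$. It suffices to show that the map $(a_1,a_2,a_1',a_2',z,z')$ to $C^{2r}$ is generically \'etale on each component of $\mathcal O$. Modulo the differentials of $z$ and $z'$, the forms $da_i$ and $da_i'$ are nonzero multiples of $db_i+\rho_i\,dy$ and $db_i+\rho_i'\,dy'$, where $\rho_i$ and $\rho_i'$ are the four pullbacks of $\rho$. These forms are independent unless $\rho_1\rho_2'=\rho_2\rho_1'$.

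Take the valuation of Lemma~\ref{lem:tangent}(2) on the first copy of $W$. Extend it to the function field of the component, keeping $b_2$ and $Y'$ generic. Since its divisor is mixed, it is trivial on $\Bbbk(b_2,Y,Y')$ and on $\Bbbk(b_1,b_2,z,Y')$. Each of $\rho_2,\rho_1',\rho_2'$ is algebraic over one of these fields, and so is a unit. As $\rho_1$ is not a unit, $\rho_1\rho_2'\neq\rho_2\rho_1'$.
\end{proof}

\section{Cancelling uncovered points}\label{sec:cancel}

We return to the general case $d\leq2r$, and identify a subset of $V$ with its indicator vector in $\mathbb Z^V$. A \emph{matching} is a set of pairwise disjoint edges. This section proves the following statement.

\begin{proposition}\label{prop:cancel}
There is an integer $s_0=s_0(r)$ such that the following holds for every fixed $c>0$ and all large $n$. Let $R\subset V$ have size $s_0$, and let $\mathcal B\subset E$ have size at most $n^{-c}|E|$. Then there are a multiset $N^+$ of edges and a matching $N^-\subset E\setminus\mathcal B$, both of size $O(\log n)$, such that
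\[
\Bigl\|R-\sum_{e\in N^+}e+\sum_{e\in N^-}e\Bigr\|_1<\frac{s_0}{d+1}.
\]
\end{proposition}

Put $\tV=\{\pm v:v\in V\}$. A \emph{token} is a labelled copy of a vector $\pm v\in\tV$, and $v$ is its \emph{position}. We allow two moves on a collection of tokens. An \emph{exchange} removes tokens of one sign at some distinct vertices of an edge, and creates tokens of the opposite sign at the other vertices of that edge. The edge is called positive or negative according to the sign removed. A \emph{cancellation} removes two tokens whose sum is zero. A \emph{run} is a sequence of moves, and its initial and final tokens are its \emph{inputs} and \emph{outputs}. If $N^+$ and $N^-$ are the positive and negative edges of a run, then
\begin{equation}\label{eq:run}
\sum\text{inputs}-\sum\text{outputs}=\sum_{e\in N^+}e-\sum_{e\in N^-}e.
\end{equation}

When comparing positions, we count a cancelled pair as one token. A negative edge can only create a positive token or remove a negative one. Each token is therefore involved in at most one negative edge. \emph{If the tokens involved have distinct positions, then $N^-$ is a matching.}

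A measure on a finite set is \emph{flat} if it is at most a constant times the uniform probability measure. Two random tokens are \emph{scattered} if, for every $\mathcal F\subset V^2$ with $|\mathcal F|\leq2n$, the event that both exist and their positions form a pair in $\mathcal F$ has measure at most a constant times $n^{-1/3}$. These constants may depend on fixed parameters, but not on $q$ or $C$. A flat pair is scattered. By Proposition~\ref{prop:regular}(1), any one or two tokens on a flat edge are jointly flat. Tokens and edges of a random run are numbered in order of appearance.

\begin{lemma}\label{lem:run}
For every $\eta>0$ there are integers $s>s'\geq0$ and a number $0<\gamma<1$, depending only on $r$ and $\eta$, such that for large $n$ there is a finite measure $\sQ$ on runs with $s$ inputs, $s'$ outputs and $O_\eta(\log n)$ moves that has the following properties.
\begin{enumerate}
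\item The joint law of the inputs is at most $\gamma^{-1}$ times the uniform law on $\tV^s$.
\item The law of each input and of each output is within $\eta/s$ of the uniform law on $\tV$.
\item Every edge is flat, and any two tokens are scattered.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d<2r$, choose a uniform ordered edge and a uniform sign, and exchange its first $r$ vertices for the other $d-r$. Proposition~\ref{prop:regular}(1) gives all three properties. Assume from now on that $d=2r$. Let $K$ be large in terms of $r$ and $\eta$. Constants written $O(\cdot)$ do not depend on $K$.

\smallskip\noindent\emph{Step 1: a random walk.}
Call a tuple in $\tV^r$ \emph{active} if its signs agree and its positions are distinct vertices of an edge. For each partition of an edge into two halves, fix a bijection between the halves. Applying this bijection and reversing signs defines an involution $T$ on the active tuples, and each application of $T$ is an exchange. For every $a\in\tV$, the proportion of $Y\in\tV^{r-1}$ for which $(a,Y)$ is active is $\beta+o(1)$, where $\beta=2^{1-r}/r!$.

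Form a graph on the set $\Omega=\tV\times(\tV^{r-1})^K$ of signed states. Two states are adjacent if one arises from the other by applying $T$ to the carrier and one block. Put $\delta=e^{-\beta K/10}$. By Chernoff's inequality, at most $\delta|\Omega|$ states have degree below $\beta K/2$. Repeatedly delete states of current degree below $\beta K/8$. The original degrees of the deleted states have average at most $\beta K/4$, so at most $2\delta|\Omega|$ states are deleted. A proportion $O(\delta)$ of the adjacencies is lost.

Put $\theta=\beta K/16$ and $\ell=\lceil\log n/\log\theta\rceil$. Since $K/\theta=O(1)$, for large $K$ and then large $n$ we have
\begin{equation}\label{eq:K}
(c_1K/\theta)^\ell\leq n^{1/100}.
\end{equation}
In the remaining graph, let $(x_0,x_1)$ be a uniform ordered pair of adjacent states, and continue it to a nonbacktracking random walk $x_0,\dots,x_\ell$. Each pair $(x_{j-1},x_j)$ is again uniform. Thus each $x_j$ has density $O(1)$ on $\Omega$, and the edge of $H$ used at each step is flat. Moreover, each coordinate of $x_j$ is within $O(\delta)$ of uniform. Indeed, before the deletions, a uniform adjacent pair starts at a state made of a uniform active tuple and $K-1$ uniform blocks, and each coordinate of such a state is within $o(1)$ of uniform.

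Given $x_0$, every walk has probability at most $\theta^{-\ell}$. Forgetting signs turns a nonbacktracking path into a point of $X_w(\Fq)$ for a reduced word $w$, and each such point comes from at most $2^J$ paths. Summing~\eqref{eq:pairs} over at most $K^\ell$ words and using~\eqref{eq:K}, we see that any two tokens of the walk are scattered.

\smallskip\noindent\emph{Step 2: the carrier spreads out.}
Let $a$ be the carrier of $x_\ell$. Consider two conditionally independent walks from $x_0$ that end with the same carrier. If they separate after $\ell-j$ steps, with $j\geq1$, then their tails form a nonbacktracking path of length $2j$ with equal carriers at its ends. There are at most $K^{2j}$ words for this path, and at most $K^{\ell-j}$ ways to attach the common initial segment. By~\eqref{eq:diagonal} and~\eqref{eq:K},
\[
\bE\sum_{u\in\tV}\Pr(a=u\mid x_0)^2
\leq\theta^{-\ell}+O_K\Bigl(\frac{1}{n\theta^{2\ell}}\sum_{j=1}^\ell K^{\ell+j}c_1^{2j}\Bigr)\leq n^{-0.97}.
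\]
Let $\alpha_x(u)=\Pr(a=u\mid x_0=x)$ if this probability is at most $n^{-0.9}$, and let $\alpha_x(u)=0$ otherwise. Call the walk \emph{light} if $\alpha_{x_0}(a)>0$. By Markov's inequality, it is light with probability $1-o(1)$.

\smallskip\noindent\emph{Step 3: one more exchange.}
Choose $Y$ uniformly subject to $(a,Y)$ being active, and make the exchange $T(a,Y)=(b,Y^*)$. This gives a probability measure $\sP$ on runs with inputs $(x_0,Y)$. The outputs are $b$, $Y^*$ and the blocks of $x_\ell$. The tuple $(a,Y)$ is flat and within $O(\delta)$ of a uniform active tuple. Hence the last edge is flat, and every input and output is within $O(\delta)$ of uniform.

Given the walk, each token other than $a$ on the last edge has density $O(1)$, by Proposition~\ref{prop:regular}(1). Any pair of tokens that includes one of these is therefore flat. In particular, all pairs are scattered, and $(u,b)$ is flat for every token $u$ other than $b$.

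\smallskip\noindent\emph{Step 4: a collision.}
Define a measure on pairs of such runs by
\[
\sQ_0=2n\cdot\mathbf 1_{\{b+b'=0\}}\cdot(\sP\otimes\sP),
\]
where primes refer to the second run. After cancelling $b$ and $b'$, we obtain a run with $s=2(J+r-1)$ inputs and $s'=s-2$ outputs. The density $g$ of $b$ under $\sP$ is $O(1)$, and $|g-1|$ has mean $O(\delta)$. Each marginal of $\sQ_0$ equals $g(-b)\sP$, so it is at most $O(1)\sP$ and within $O(\delta)$ of $\sP$. For tokens $u$ and $u'$ in different runs, other than $b$ and $b'$, each pair of values has $\sQ_0$-measure at most $2n\sum_bO_K(n^{-2})O_K(n^{-2})=O_K(n^{-2})$. So $\sQ_0$ satisfies (3).

Let $\sQ_1$ be the restriction of $\sQ_0$ to pairs of light walks. This loses mass $o(1)$. Let $h$ be the density of its inputs on $\tV^s$. Then
\[
h(x,Y,x',Y')\leq O(n)\sum_{a,a'}\alpha_x(a)\alpha_{x'}(a'),
\]
where the sum is over those $a,a'$ for which $T(a,Y)$ and $T(a',Y')$ are defined and have opposite first entries. Square this inequality and average over $Y$ and $Y'$. After signs are forgotten, each term determines a point of $\mathcal O(\Fq)$, and each point arises $O(1)$ times. Since $\sum_u\alpha_x(u)\leq1$ and $\alpha_x\leq n^{-0.9}$, Lemma~\ref{lem:four} gives
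\[
\bE\,h^2\leq O(n^{4-2r})\bigl(n^{2r-4}+n^{2r-1}n^{-3.6}\bigr)=O(1).
\]
Let $\sQ$ be the restriction of $\sQ_1$ to $\{h\leq1/\delta\}$. This loses mass at most $\delta\,\bE h^2=O(\delta)$. Now (1) holds with $\gamma=\delta$, and (3) is inherited from $\sQ_0$. Each input and output is within $O(\delta)$ of uniform. Since $s=O(K)$ and $\delta=e^{-\beta K/10}$, property (2) holds for large $K$.
\end{proof}

A run from Lemma~\ref{lem:run} removes only a small proportion of its tokens. We now compose boundedly many runs so as to remove almost all of them.

\begin{proof}[Proof of Proposition~\ref{prop:cancel}]
Put $\omega=(d-1)^3$ and $\eta=1/(15\omega(d+1))$, and take $s,s',\gamma,\sQ$ from Lemma~\ref{lem:run}. We build a network whose wires each carry one token or nothing. Let $\mu_p$ be the law of a wire that carries a uniform token with probability $p$ and is otherwise empty.

If the law of a wire has total variation distance at most $\zeta$ from $\mu_p$, the two laws have a common submeasure of mass $1-\zeta$. We can then make the law exactly $\mu_p$ by replacing the content, with overall probability $\zeta$, by an independent sample from a law bounded by $\mu_p/\zeta$. Call this a \emph{$\zeta$-correction}. It changes the sum of the tokens by a vector of expected norm at most $2\zeta$. All our values of $\zeta$ will depend only on $r$, so an inserted token is flat given everything that precedes it.

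\smallskip\noindent\emph{The nodes.}
To \emph{expand} a token is to exchange it, by itself, along a uniform edge through its position. A \emph{source} starts with a token $+v$, where $v\in R$. It expands this token and then each of the $d-1$ resulting tokens. With probability $1/d$, it expands all $(d-1)^2$ resulting tokens once more. It then distributes its tokens at random over $\omega$ outgoing wires. By Proposition~\ref{prop:regular}, its negative edges are flat, and after two or three rounds the position of a random token is within $o(1)$ of uniform. The expected number of final tokens of each sign is $\omega/d$. Each wire is thus within $o(1)$ of $\mu_{p_0}$, where $p_0=2/d$, and we apply an $\eta$-correction to it.

A \emph{node in layer $i+1$} receives $s$ independent wires of law $\mu_{p_i}$. Let $h$ be the density of the inputs of $\sQ$. If all the wires are occupied, with contents $x$, then with probability $\gamma h(x)\leq1$ the node performs a run drawn from $\sQ$ conditioned on $x$. Otherwise it does nothing. The run performed therefore has law $\gamma p_i^s\sQ$. The node distributes its remaining tokens at random over $s$ outgoing wires. Put
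\[
p_{i+1}=p_i-\gamma p_i^s(s-s')/s.
\]
By Lemma~\ref{lem:run}(2), each outgoing wire has total variation distance at most
\[
2\eta\gamma p_i^s/s\leq2\eta(p_i-p_{i+1})
\]
from $\mu_{p_{i+1}}$. We apply a $2\eta(p_i-p_{i+1})$-correction to it. The numbers $p_i$ decrease to zero, so we can fix $\Lambda$ with $p_\Lambda\leq\eta$.

\smallskip\noindent\emph{The network.}
Take $s$ sources in layer $0$ and $\omega$ nodes in each of the layers $1,\dots,\Lambda$. Connect consecutive layers by $s\omega$ wires in any way. Since free groups are residually finite, this multigraph has a finite covering graph of girth greater than $4\Lambda$. We use that covering graph as our network. Let $s_0$ be its number of sources, which depends only on $r$, and assign the points of $R$ to the sources. By the girth condition, distinct wires entering a node have no common ancestor. They are therefore independent, as required.

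Let $N^+$ and $N^-$ consist of all positive and negative edges used. By~\eqref{eq:run}, the vector $R-\sum_{N^+}e+\sum_{N^-}e$ is accounted for by the corrections and by the tokens leaving the last layer. Its expected norm is at most
\[
\omega s_0\Bigl(2\eta+4\eta\sum_{i<\Lambda}(p_i-p_{i+1})+p_\Lambda\Bigr)\leq7\eta\omega s_0<\frac{s_0}{2(d+1)}.
\]
So the required norm bound holds with probability at least $1/2$. There are $O(\log n)$ edges and all negative ones are flat, so $N^-$ avoids $\mathcal B$ with probability $1-o(1)$.

It remains to show that $N^-$ is a matching with probability $1-o(1)$. The starting tokens are involved in no negative edge. It suffices to show that any two of the $O(\log n)$ other tokens share a position with probability $O(n^{-1/3})$. We count inserted tokens as created at the node they leave. Two tokens created at one node outside layer $0$ are scattered. Two tokens created in layer $0$ are either created by the same edge, and have distinct positions, or one of them is flat given the other.

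Finally, let $u$ and $u'$ be created at different nodes $G$ and $G'$, where $G$ is not a source and its layer is at least that of $G'$. By the girth condition, at most one wire entering $G$ has an ancestor that is $G'$ or an ancestor of $G'$. Let $x$ be the content of this wire, or of any entering wire if there is none. Given $x$, the tokens $u$ and $u'$ are independent. If $x$ is empty, then $u$ can only be an inserted token, which is flat. The other cases contribute at most
\[
\sum_{a\in\tV}\max_{v\in V}\Pr(x=a\text{ and $u$ has position $v$}).
\]
This is $O(n^{-1/3})$, because $x$ and $u$ are scattered.
\end{proof}

\section{Prescribing edges in a random matching}\label{sec:forcing}

For $U\subset V$ with $|U|=dm$, let $Z(U)$ be the number of sequences of $m$ edges that partition $U$. Define the \emph{deficiency} of $U$ by
\[
\df(U)=m\log|E|-dm-\log Z(U).
\]
We show that, when the deficiency is small, almost any short list of edges can be prescribed in a perfect matching of $U$. Only Proposition~\ref{prop:regular}(1) is used.

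\begin{proposition}\label{prop:force}
Fix $0<c<1/(2d)$, and let $n$ be large. Suppose that $|U|\geq n-n^{1-c}$ and $\df(U)\leq n^{1-c}$. Then there is a set $\mathcal B$ of at most $n^{-c/10}|E|$ edges with the following property. Every matching $N\subset E\setminus\mathcal B$ with $L\leq(\log n)^2$ edges is contained in a proportion at least $n^{-(2d+2)L}$ of the perfect matchings of $U$.
\end{proposition}

\begin{proof}
Let $M$ be a uniform perfect matching of $U$, list its edges in a uniform order $e_1,\dots,e_m$, and put $S_k=e_1\cup\dots\cup e_k$. For some $A=O(1)$, at most $A|E|/n$ edges meet an edge of $M$ in two or more vertices. Given $M$, any other edge lies in $S_k$ with probability at most $(k/m)^d$. Put $a_k=|E|\bigl((k/m)^d+A/n\bigr)$. Then
\[
\nu_k(S,f)=a_k^{-1}\Pr(S_k=S)\,\mathbf 1_{\{f\subset S\}}\qquad(S\subset U,\ f\in E)
\]
is a measure of total mass at most one. Write $\mathsf H$ for Shannon entropy. The relative entropy of the law of $(S_k,e_k)$ with respect to $\nu_k$ is
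\[
\kappa_k=\log a_k-\mathsf H(e_k\mid S_k)\geq0.
\]
Revealing the edges in reverse order gives $\sum_k\mathsf H(e_k\mid S_k)=\log Z(U)$. Also,
\[
\sum_{k=1}^m\log\frac{a_k}{|E|}\leq d\log\frac{m!}{m^m}+\int_0^\infty\log\Bigl(1+\frac{Am^d}{nx^d}\Bigr)dx=-dm+O(n^{1-1/d}).
\]
Hence $\sum_k\kappa_k\leq2n^{1-c}$. We can therefore fix $k$ between $n^{1-c/2}$ and $2n^{1-c/2}$ with $\kappa_k=O(n^{-c/2})$. For this $k$ we have $(k/m)^d\geq n^{-1/4}$ and $a_k\leq2|E|(k/m)^d$. Pinsker's inequality, applied after placing the missing mass of $\nu_k$ on an extra point, gives
\begin{equation}\label{eq:pinsker}
\|\operatorname{law}(S_k,e_k)-\nu_k\|_1=O(n^{-c/4}).
\end{equation}

We use~\eqref{eq:pinsker} twice. Call $(S,f)$ \emph{rare} if $f\subset S$ and a uniform perfect matching of $S$ contains $f$ with probability below $n^{-d-1}$. The pair $(S_k,e_k)$ is rare with probability at most $|E|n^{-d-1}\leq1/n$. Put
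\[
\epsilon(f)=(m/k)^d\Pr\bigl((S_k,f)\text{ is rare}\bigr).
\]
Then~\eqref{eq:pinsker} gives $\sum_f\epsilon(f)=O(n^{-c/4}|E|)$.

Next, for $u\in U$, choose $v(u)\neq u$ to maximize the probability $\pi(u)$ that $u$ and $v(u)$ lie in one edge of $M$. The set $E'$ of edges that contain some pair $\{u,v(u)\}$ has size $O(|E|/n)$. By~\eqref{eq:pinsker},
\[
\sum_u\pi(u)\leq dm\Pr(e_k\in E')\leq dm\bigl(|E'|/a_k+O(n^{-c/4})\bigr)=O(n^{1-c/4}).
\]
Let $\mathcal B$ consist of the edges $f$ that are not contained in $U$, or have $\epsilon(f)>n^{-c/8}$, or contain a vertex $u$ with $\pi(u)>n^{-c/8}$. Then $|\mathcal B|=O(n^{-c/8}|E|)$.

Let $N=\{f_1,\dots,f_L\}$ be as in the statement, with $L\geq1$. Let $U_j$ be the union of the $j$th group of $k$ consecutive edges in the list. Consider the event $\mathcal E$ that the $dL$ vertices of $N$ lie in distinct edges of $M$ and that $f_j\subset U_j$ for all $j$. The first condition fails with probability at most $(dL)^2n^{-c/8}$. Since $L^2=o(k)$ and $Lk=o(m)$, it follows that
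\[
\Pr(\mathcal E)=(1+o(1))(k/m)^{dL}.
\]
Fix $j$, and condition on $M$ and on its $j$th group. For $\mathcal E$ to hold, $d(L-1)$ specified edges of $M$ must fall into specified other groups. Since $U_j$ has the law of $S_k$,
\[
\Pr\bigl(\mathcal E\text{ holds and $(U_j,f_j)$ is rare}\bigr)\leq(1+o(1))\,\epsilon(f_j)(k/m)^{dL}.
\]
So with probability at least $\frac12(k/m)^{dL}$, each $f_j$ lies in $U_j$ and no pair $(U_j,f_j)$ is rare. This event depends only on the sets $U_1,\dots,U_L$. Given these sets, the restrictions of $M$ to them are independent uniform perfect matchings. Therefore
\[
\Pr(N\subset M)\geq\tfrac12(k/m)^{dL}n^{-(d+1)L}\geq n^{-(2d+2)L}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

To begin, we need many nearly perfect matchings. The following statement is the counting theorem of Glock, Joos, Kim, K\"uhn and Lichev~\cite[Theorem~3.5]{GJKKL24}, specialized to polynomial degrees and an empty system of conflicts.

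\begin{theorem}\label{thm:count}
For all $d\geq2$ and $\varepsilon>0$ there is $c_0>0$ such that the following holds for large $n$. Suppose that a $d$-uniform hypergraph on $n$ vertices has all degrees between $(1-n^{-\varepsilon})\Delta$ and $\Delta$, where $\Delta\geq n^\varepsilon$, and that every pair of vertices lies in at most $n^{-\varepsilon}\Delta$ edges. Then, for some $m\geq n/d-n^{1-c_0}$, it has at least
\[
(\Delta/e^{d-1})^m\exp(-n^{1-c_0})
\]
matchings with $m$ edges.
\end{theorem}

By Proposition~\ref{prop:regular}, this applies to $H$ with $\varepsilon=1/3$ and $\Delta$ the maximum degree. The union of such a matching can be chosen in at most $n^{n-dm}$ ways. Moreover, $m!\geq(m/e)^m$ and $|E|\leq n\Delta/d$. Hence, for some $c=c(r)$ with $0<c<1/(2d)$, there is a set $U\subset V$ such that
\begin{equation}\label{eq:start}
|V\setminus U|\leq n^{1-2c}\qquad\text{and}\qquad\df(U)\leq n^{1-2c}.
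\end{equation}

We claim that whenever $s_0\leq|V\setminus U|\leq n^{1-c}$ and $\df(U)\leq n^{1-c}$, there is a set $U'\subset V$ with
\begin{equation}\label{eq:step}
|U'|=|U|+d\qquad\text{and}\qquad\df(U')\leq\df(U)+O(\log^2n).
\end{equation}

Write $|U|=dm$. Take $\mathcal B$ from Proposition~\ref{prop:force}, and choose $R\subset V\setminus U$ of size $s_0$. Let $N^+$ and $N^-$ be given by Proposition~\ref{prop:cancel}, and put $z=R-\sum_{N^+}e+\sum_{N^-}e$. A proportion at least $\exp(-O(\log^2n))$ of the perfect matchings $M$ of $U$ contain $N^-$. In each of them, replace $N^-$ by $N^+$. The resulting multiset of edges has sum $U+R-z$, so it has at least $m+(s_0-\|z\|_1)/d$ members. Since $U+R$ has all entries at most one, deleting at most $\|z\|_1$ members leaves a matching. This matching has more than $m$ edges, because $(d+1)\|z\|_1<s_0$. Keep exactly $m+1$ of them, and call the result $M'$.

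The matchings $M$ and $M'$ differ in $O(\log n)$ edges. So each $M'$ arises from at most $\exp(O(\log^2n))$ matchings $M$, and the union of $M'$ takes at most $\exp(O(\log^2n))$ values. For one of these values $U'$, we have $Z(U')\geq Z(U)\exp(-O(\log^2n))$. This proves~\eqref{eq:step}.

Starting from~\eqref{eq:start}, apply~\eqref{eq:step} repeatedly. There are at most $n^{1-2c}$ steps, so the deficiency remains $O(n^{1-2c}\log^2n)$, which is below $n^{1-c}$. The process thus continues until $|V\setminus U|<s_0$. The final set $U$ has finite deficiency, so it is a disjoint union of split sections, and it omits $O(1)$ points of $C(\Fq)$. Covering each omitted point by one further hyperplane completes the proof of Theorem~\ref{thm:main}.\qed

\section{An obstruction from the Jacobian}\label{sec:obstruction}

One might hope that $\cov(C)=\lceil|C(\Fq)|/d\rceil$ whenever $C$ is smooth and reflexive and $q$ is large. However, a partition into split sections determines the divisor class of the sum of all rational points. The next example shows that this condition can fail for arbitrarily large $q$.

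\begin{proposition}
Let $q\equiv3\pmod4$, and let $C$ be the smooth quartic $x^4+y^4=z^4$ over $\Fq$. Then $|C(\Fq)|=q+1$ is divisible by four, but $\cov(C)>(q+1)/4$.
\end{proposition}

\begin{proof}
Each element of $\Fq$ has as many fourth roots as square roots, and $C$ has no rational point with $z=0$. So $|C(\Fq)|$ is the number of solutions of $x^2+y^2=1$, which is $q+1$.

Let $L$ be the class of a line section. Its effective representatives are exactly the line sections. The map $[x:y:z]\mapsto[x^2:y^2:z^2]$ has degree four onto a conic. Its fibers belong to one class $A$, and $2A\sim2L$. A general fiber $\{[\pm x:\pm y:1]\}$ is not collinear, so $A\not\sim L$. Since $L$ is the canonical class, the Riemann--Roch theorem gives $h^0(A)=2$. The effective representatives of $A$ are therefore exactly the fibers.

The rational points with $xyz=0$ are $[0:\pm1:1]$ and $[\pm1:0:1]$. Their sum $\Sigma$ is neither a line section nor a fiber. The other rational points form $j=(q-3)/4$ fibers. If $j+1$ lines covered $C(\Fq)$, they would cut out disjoint split sections, and we would have
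\[
\Sigma+jA\sim(j+1)L.
\]
This gives $\Sigma\sim L$ if $j$ is even and $\Sigma\sim A$ if $j$ is odd. Both are impossible.
\end{proof}

\end{document}
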